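\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{Unavoidable order-size pairs in hypergraphs -- the largest forcing density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forcing density $\sigma_r(m,f)$ is the upper limit of the proportion of sizes $e$ for which every $n$-vertex $r$-graph with $e$ edges has $m$ vertices spanning exactly $f$ edges. Axenovich, Balogh, Clemen and Weber proved that $0.42622\le\sigma_3(6,10)\le0.47106$ and conjectured that their upper bound construction is optimal. We disprove this by showing that $\sigma_3(6,10)<0.46465$. We also prove that $\sigma_3(6,10)$ is the largest forcing density of a non-trivial pair over all uniformities $r\ge3$: every other one is at most $1/4$, and at most $\frac52r!/r^r$ when $r\ge4$. Finally, for each $r\ge3$ and almost all $m$, no non-trivial pair $(m,f)$ has positive forcing density.
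\end{abstract}

\section{Introduction}

The \emph{Tur\'an density} $\pi(H)$ of an $r$-graph $H$ is the edge density above which a large $r$-graph must contain $H$. Erd\H{o}s, F\"uredi, Rothschild and S\'os~\cite{EFRS} asked instead which numbers of edges force an induced subgraph of a given order and size. An $r$-graph is \emph{$(m,f)$-free} if no $m$ of its vertices span exactly $f$ edges. Write $(n,e)\to_r(m,f)$ if no $r$-graph with $n$ vertices and $e$ edges is $(m,f)$-free, and define the \emph{forcing density} by
\[
\sigma_r(m,f)=\limsup_{n\to\infty}\frac{|\{e:(n,e)\to_r(m,f)\}|}{\binom nr}.
\]
The pair $(m,f)$ is \emph{non-trivial} if $0<f<\binom mr$.

For graphs, five pairs have forcing density $1$ and the rest have forcing density at most $2/3$~\cite{EFRS}. He, Ma and Zhao~\cite{HMZ} replaced $2/3$ by the optimal constant $1/2$. For $m>r\ge3$, Weber~\cite{W} proved the bound $\sigma_r(m,f)\le1-r!/r^r$, which was stated in~\cite{HMZ}. For large $m$ she improved it to $13/25$ when $r=3$ and to $131/243$ when $r=4$.

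Axenovich, Balogh, Clemen and Weber~\cite{ABCW} found the first non-trivial pair of positive forcing density in a uniformity $r\ge3$. Call a $3$-graph \emph{admissible} if any four vertices span at most two edges and any six vertices span at most nine edges. The first condition says that the $3$-graph is $K_4^{3-}$-free. Let $\pi^*$ be the limit of the maximum edge density of an admissible $n$-vertex $3$-graph. The main theorem of~\cite{ABCW} states that
\begin{equation}\label{eq:ABCW}
\sigma_3(6,10)=1-2\pi^*\qquad\text{and}\qquad0.42622\le\sigma_3(6,10)\le0.47106.
\end{equation}
The lower bound rests on an estimate for $\pi(K_4^{3-})$, since sharpened slightly by Lidick\'y and Volec~\cite{LV}. A flag algebra computation reported in~\cite{ABCW} gives the stronger bound $\sigma_3(6,10)\ge0.45$. The upper bound comes from an iterated blow-up of the six-vertex $3$-graph of Frankl and F\"uredi~\cite{FF} with one edge deleted. Conjecture~4.1 of~\cite{ABCW} asserts that this construction is optimal, that is, $\pi^*=4/(3+7\sqrt3)\approx0.26447$. We disprove this.

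\begin{theo}\label{thm:610}
We have $\pi^*>0.267675$. Consequently, $\sigma_3(6,10)<0.46465$.
\end{theo}

This removes about $30\%$ of the gap between $0.45$ and the conjectured value.

Conjecture~1.2 of~\cite{ABCW} says that $(6,10)$ is the only non-trivial pair of positive forcing density for $r=3$. It was checked there for $m\le10^6$, using a Diophantine necessary condition and a computer search. We prove it for almost all $m$, together with its analogue in every higher uniformity.

\begin{theo}\label{thm:zero}
Let $\mathcal M_r$ be the set of all $m$ such that $\sigma_r(m,f)>0$ for some $0<f<\binom mr$.
\begin{enumerate}
\item[(a)] If $r\ge4$, then every $m\in\mathcal M_r$ satisfies $m\ge(2^{1/r}-1)^{1-r}>r^{r-1}$.
\item[(b)] If $r\ge3$ and $\varepsilon>0$, then $|\mathcal M_r\cap[1,X]|=O_{r,\varepsilon}(X^{3/4+\varepsilon})$.
\end{enumerate}
\end{theo}

Our last result holds for every $m$.

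\begin{theo}\label{thm:max}
Let $r\ge3$, $0<f<\binom mr$ and $(r,m,f)\ne(3,6,10)$. Then $\sigma_r(m,f)\le1/4$. If $r\ge4$, then $\sigma_r(m,f)\le\frac52\,r!/r^r$.
\end{theo}

Thus the optimal upper bound for non-trivial pairs in uniformities $r\ge3$ is $\sigma_3(6,10)$, and only this pair attains it. The case $r=3$, $m<200$ of Theorem~\ref{thm:max} uses the computer search in~\cite{ABCW}. No other part of the three proofs needs a computer.

Theorems~\ref{thm:610}, \ref{thm:zero} and~\ref{thm:max} are proved in Sections~\ref{sec:610}, \ref{sec:zero} and~\ref{sec:max}, respectively. Section~\ref{sec:end} discusses what remains open.

\section{Proof of Theorem~\ref{thm:610}}\label{sec:610}

\subsection{Proof idea}

The seed of the construction in~\cite{ABCW} can be written as the $3$-graph $H$ on $\{a_1,a_2,a_3,x_1,x_2,x_3\}$ with the nine edges $a_ia_jx_k$ and $a_ix_ix_j$, where $\{i,j,k\}=\{1,2,3\}$. We split the part corresponding to $x_i$ into two sides and add a new vertex $c_i$ that treats the two sides differently. This allows $c_i$ to form edges with pairs meeting both sides. Hence $c_i$ and the two sides together can carry any admissible $3$-graph in which the link of $c_i$ is bipartite. Using this operation twice gives a seed on $36$ vertices.

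\subsection{Definitions, notations, and construction}

For vertices $u,v$ of a $3$-graph, $N(uv)$ is the set of all $w$ such that $uvw$ is an edge. If the vertices of a $3$-graph $F$ have positive weights $w_v$, put
\[
W(F)=\sum_vw_v,\qquad C(F)=\sum_vw_v^3,\qquad p(F)=\sum_{xyz\in E(F)}w_xw_yw_z.
\]
A \emph{rooted} $3$-graph has a vertex $c$, its \emph{root}, and a partition of the other vertices into two non-empty \emph{sides}, such that every edge containing $c$ meets both sides.

Given a rooted $3$-graph $F$, we define $\Phi(F)$ as follows. Take disjoint copies $F_1,F_2,F_3$ of $F$ and three further vertices $a_1,a_2,a_3$. Let $c_i$ be the root of $F_i$ and let $B_i=V(F_i)\setminus\{c_i\}$. Name the sides of $F_i$, in either order, $B_{ij}$ and $B_{ik}$, where $\{i,j,k\}=\{1,2,3\}$. For every ordering $(i,j,k)$ of $\{1,2,3\}$, add the following \emph{new} edges:
\begin{center}
\begin{tabular}{llll}
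(E1)&$a_ia_jz$ for $z\in B_k$;&(E5)&$c_iyz$ for $y\in B_j$, $z\in B_k$;\\
(E2)&$a_ixy$ for $x\in B_i$, $y\in B_j$;&(E6)&$c_ixy$ for $x\in B_{ij}$, $y\in B_j$;\\
(E3)&$c_ia_ia_j$;&(E7)&$c_ixa_k$ for $x\in B_{ij}$.\\
(E4)&$c_ic_ja_k$;&&
\end{tabular}
\end{center}

Fix $x_2\in B_2$ and $x_3\in B_3$, and let $\Psi(F)$ be the subgraph of $\Phi(F)$ induced by $V(F_1)\cup\{a_1,a_2,a_3,x_2,x_3\}$. The link of $a_1$ in $\Psi(F)$ consists of $a_2x_3$, $a_3x_2$, $a_2c_1$, $a_3c_1$, and the pairs $xx_2$, $xx_3$ with $x\in B_1$. So $\Psi(F)$ is rooted, with root $a_1$ and sides $B_1\cup\{a_2,a_3\}$ and $\{c_1,x_2,x_3\}$. Likewise, $H$ is rooted, with root $a_1$ and sides $\{x_1,a_2,a_3\}$ and $\{x_2,x_3\}$. Our seed is $\Phi(\Psi(H))$.

\subsection{Lemmas}

\begin{lemma}\label{lem:six}
Let $X$ be a set of six vertices spanning at least ten edges in a $K_4^{3-}$-free $3$-graph. Then every four vertices of $X$ span exactly two edges, and every pair in $X$ lies in exactly two edges inside $X$.
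\end{lemma}
\begin{proof}
Each edge inside $X$ lies in three of the fifteen $4$-subsets of $X$. Hence there are exactly ten edges, and each $4$-subset spans two. Each $5$-subset then spans $5\cdot2/2=5$ edges. By inclusion-exclusion, each pair lies in $10-5-5+2=2$ edges.
\end{proof}

The next lemma is the iterated blow-up of~\cite{FF,ABCW}, applied to an arbitrary seed.

\begin{lemma}\label{lem:blowup}
If $F$ is admissible, has at least two vertices, and has positive integer weights, then $\pi^*\ge6p(F)/(W(F)^3-C(F))$.
\end{lemma}
\begin{proof}
Replace each vertex $v$ by a part of size $w_vn$ and each edge by a complete tripartite $3$-graph. Inside each part, place an admissible $3$-graph with the maximum number of edges.

Sets within one part, and sets with all vertices in distinct parts, satisfy the admissibility conditions. A $4$-set split as $3+1$, $2+2$ or $2+1+1$ spans at most two edges. Suppose a $6$-set $X$ spans at least ten edges. Then two of its vertices share a part. All edges through these two vertices lie in that part, so by Lemma~\ref{lem:six} the part contains four vertices of $X$. Three of them, together with a vertex of $X$ from another part, span at most one edge. This contradicts Lemma~\ref{lem:six}.

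So the resulting $3$-graph is admissible. Letting $n\to\infty$ gives $\pi^*W(F)^3\ge6p(F)+\pi^*C(F)$.
\end{proof}

\begin{lemma}\label{lem:phi}
If $F$ is rooted and admissible, then $\Phi(F)$ is admissible.
\end{lemma}
\begin{proof}
A copy of $K_4^{3-}$ would contain a new edge $uvw$, and its fourth vertex would lie in two of $N(uv)$, $N(uw)$, $N(vw)$. The following table lists supersets of these neighborhoods.
\[
\begin{array}{ll|lll}
&uvw&N(uv)&N(uw)&N(vw)\\\hline
\text{(E1)}&a_ia_jz&B_k\cup\{c_i,c_j\}&B_i\cup\{a_j,c_k\}&B_j\cup\{a_i,c_k\}\\
\text{(E2)}&a_ixy&B_j\cup B_k&B_i\cup\{a_k,c_j\}&\{a_i,a_j,c_1,c_2,c_3\}\\
\text{(E3)}&c_ia_ia_j&\{a_j,a_k\}&B_{ik}\cup\{a_i,c_k\}&B_k\cup\{c_i,c_j\}\\
\text{(E4)}&c_ic_ja_k&\{a_k\}&B_{ij}\cup\{a_i,c_j\}&B_{ji}\cup\{a_j,c_i\}\\
\text{(E5)}&c_iyz&B_k\cup B_{ij}&B_j\cup B_{ik}&\{a_j,a_k,c_1,c_2,c_3\}\\
\text{(E6)}&c_ixy&B_j\cup B_{ik}\cup\{a_k\}&B_k\cup B_{ij}&\{a_i,a_j,c_1,c_2,c_3\}\\
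\text{(E7)}&c_ixa_k&B_j\cup B_{ik}\cup\{a_k\}&B_{ij}\cup\{a_i,c_j\}&B_k\cup\{a_j,c_i\}
\end{array}
\]
The only overlaps within a row are $c_k$ in (E1) and $c_j$ in (E2). In (E1), $c_k\in N(a_iz)$ requires $z\in B_{kj}$, while $c_k\in N(a_jz)$ requires $z\in B_{ki}$. In (E2), $c_j\in N(a_iy)$ requires $y\in B_{jk}$, while $c_j\in N(xy)$ requires $y\in B_{ji}$. So the three neighborhoods are always pairwise disjoint, and $\Phi(F)$ is $K_4^{3-}$-free.

Suppose a $6$-set $X$ spans at least ten edges, so that Lemma~\ref{lem:six} applies. As $|N(c_ic_j)|=1$, the set $X$ contains at most one root. Every edge with two vertices in $B_i$ belongs to $F_i$. Therefore, if $|X\cap B_i|\ge2$, then $|X\cap V(F_i)|\ge4$ and $|X\cap B_i|\ge3$. Since $F$ is admissible, $X$ also has a vertex outside $F_i$. This vertex and three vertices of $B_i$ span at most one edge, a contradiction.

Hence $X$ is obtained by deleting one vertex from a set $\{a_1,a_2,a_3,x_1,x_2,x_3,c_i\}$ with $x_\ell\in B_\ell$. The only vertex of $N(a_ja_k)$ in this set is $x_i$, so the deleted vertex is $a_j$ or $a_k$. But then $X$ contains $a_i$, $c_i$ and only one vertex of $N(a_ic_i)=\{a_j,a_k\}$, again a contradiction.
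\end{proof}

\subsection{Proof of Theorem~\ref{thm:610}}

\begin{proof}
The $3$-graph $H$ is a subgraph of $\Phi(F)$ when $F$ is a single edge. By Lemma~\ref{lem:phi}, the $3$-graphs $H$, $H'=\Psi(H)$ and $H''=\Phi(H')$ are admissible. We assign weights in three steps, and copies inherit their weights.

In $H$, give $a_1,a_2,a_3,x_1,x_2,x_3$ the weights $10,5,5,9,8,8$. Then
\[
W(H)=45,\qquad C(H)=3003,\qquad p(H)=3825.
\]

In $H'$, the vertex $c_1$ has weight $t=10$ and $B_1$ has total weight $b=35$. Give each of the three added vertices $a_i$ weight $a=21$, and the added vertices $x_2,x_3$ weight $q=31$. Then $W(H')=170$, $C(H')=90\,368$, and
\[
p(H')=p(H)+a^2(b+2q)+a(4bq+2q^2)+t(2a^2+q^2+bq+ab)=214\,734.
\]

In $H''$, each $c_i$ has weight $t=21$ and each $B_i$ has total weight $b=149$. Give the three added vertices weight $a=100$. Then $W(H'')=810$, $C(H'')=3\,271\,104$, and
\[
p(H'')=3\bigl(p(H')+a^2b+2ab^2+2a^2t+at^2+2b^2t+abt\bigr)=23\,563\,128.
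\]
Lemma~\ref{lem:blowup} gives
\[
\pi^*\ge\frac{141\,378\,768}{528\,169\,896}>0.267675,
\]
and the bound on $\sigma_3(6,10)$ follows from~\eqref{eq:ABCW}.
\end{proof}

\section{Proof of Theorem~\ref{thm:zero}}\label{sec:zero}

\subsection{Constructions and notations}

From now on $M=\binom mr$, $0<f<M$, and $s(y)=\max\{y-r+1,0\}$. We write $(z)_r=z(z-1)\cdots(z-r+1)$.

An open interval $I\subseteq(0,1)$ is \emph{free} for $(m,f)$ if, for each compact $J\subset I$ and all large $n$, every integer $e$ with $e/\binom nr\in J$ is the size of an $(m,f)$-free $n$-vertex $r$-graph. If finitely many free intervals cover a set of measure $\lambda$, then $\sigma_r(m,f)\le1-\lambda$. Taking complements shows that $I$ is free for $(m,f)$ exactly when $1-I$ is free for $(m,M-f)$, and that $\sigma_r(m,f)=\sigma_r(m,M-f)$.

A \emph{pattern} is a rule that defines an $r$-graph on disjoint parts $V_1,\dots,V_\ell$, where the sizes of the intersections of an $r$-set with the parts decide whether it is an edge. Let $P(x_1,\dots,x_\ell)$ be the number of edges when $|V_i|=x_i$. The \emph{values} of the pattern are these numbers for $x_1+\dots+x_\ell=m$. The pattern \emph{reaches} $\lambda$ if it gives $n$-vertex $r$-graphs with $(\lambda+o(1))\binom nr$ edges.

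For two parts with $|V_1|=m-x$ and $|V_2|=x$, \emph{level} $j$ consists of the $r$-sets with exactly $j$ vertices in $V_2$. Put
\[
h_x(j)=\binom xj\binom{m-x}{r-j},\qquad T_k(x)=\sum_{j=k}^rh_x(j),\qquad d_x(j)=\binom xj\binom{m-1-x}{r-1-j}.
\]
For $1\le k\le r$, the pattern formed by the levels $k,\dots,r$ has the values $T_k(x)$, has $V_1$ independent, and reaches $1$. Moving one vertex from $V_1$ to $V_2$ shows that
\begin{equation}\label{eq:step}
T_k(x+1)-T_k(x)=d_x(k-1).
\end{equation}

\subsection{Proof idea}

Following~\cite{EFRS,W,ABCW}, we adjust the size of a structured $r$-graph by means of a sparse one. This shows that if $f\le M/2$ and $\sigma_r(m,f)>0$, then $f=T_1(v)$ for some $v$. For part~(a), the additional step is to delete one level. This moves the value at $v$ below $f$ and, unless $m$ is very large, leaves all later values above $f$. For part~(b), three patterns place the pair on an algebraic surface. We count its integer points by the determinant method of Bombieri and Pila~\cite{BP}, in the manner of Heath-Brown~\cite{HB}.

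\subsection{Lemmas}

The first two lemmas hold for all $r\ge3$.

\begin{lemma}\label{lem:pad}
Consider a pattern that reaches $\lambda$ and has $V_1$ independent. Each of the following conditions implies that $(0,\lambda)$ is free for $(m,f)$.
\begin{enumerate}
\item[(i)] No vector $\mathbf x$ of part sizes with sum $m$ satisfies $P(\mathbf x)\le f\le P(\mathbf x)+s(x_1)$.
\item[(ii)] No value lies in $[f,f+s(m)]$.
\item[(iii)] $f$ lies strictly between two consecutive values that differ by more than $2s(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an $r$-graph \emph{sparse} if any $y\le m$ vertices span at most $s(y)$ edges. Choose each $r$-subset of an $n$-set independently with probability $n^{-1+1/(2m)}$. The expected number of sets violating sparseness is $O(n^{r-1})$. Deleting all edges inside them shows that there is a sparse $n$-vertex $r$-graph with $\Omega(n^{r-1+1/(2m)})$ edges.

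Let $e/\binom nr$ lie in a fixed compact subset of $(0,\lambda)$. Start with an $r$-graph of density $\lambda+o(1)$ given by the pattern, and move its vertices into $V_1$ one at a time. The size changes by $O(n^{r-1})$ at each step and ends at $0$. Let $G^-$ be the first $r$-graph in this sequence with at most $e$ edges, and let $G^+$ be the preceding one. Both have $e+O(n^{r-1})$ edges. Reaching $G^-$ takes $\Omega(n)$ steps, so $|V_1|=\Omega(n)$ in $G^-$.

Under (i), add a sparse $r$-graph inside $V_1$ to $G^-$ to get exactly $e$ edges. Under (ii), note that $G^+$ has density bounded away from $0$. By averaging over placements of the sparse $r$-graph above, $G^+$ has a sparse subgraph with $\Omega(n^{r-1+1/(2m)})$ edges. Delete some of these edges to leave exactly $e$. In both cases the result is $(m,f)$-free. Finally, (iii) implies (i) or (ii).
\end{proof}

\begin{lemma}\label{lem:mono}
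The (possibly empty) interval $(0,\,r!f/m^r-r!/r^r)$ is free for $(m,f)$.
\end{lemma}
\begin{proof}
For an $r$-graph $F$ on $\{1,\dots,m\}$, let $\mu(F)$ be the maximum of $\sum_{A\in E(F)}\prod_{i\in A}x_i$ over non-negative integers $x_i$ with sum $m$. It is $0$ for the empty $r$-graph and at least $M$ for the complete one. Adding an edge increases it by at most $(m/r)^r$. So some $F$ satisfies $f-(m/r)^r\le\mu(F)<f$. Blow up $F$ with part sizes proportional to a maximizing vector. The density is $r!\mu(F)/m^r+o(1)$. In every subgraph of this blow-up, each $m$-set spans at most $\mu(F)<f$ edges.
\end{proof}

In the remaining lemmas, $r\ge4$.

\begin{lemma}\label{lem:small}
If $m<2r$, or if $m=2r$ and $f=M/2$, then $\sigma_r(m,f)=0$.
\end{lemma}
\begin{proof}
Let $r<m<2r$. We may assume that $f\ge M/2$. Apply Lemma~\ref{lem:pad}(i) to $T_r(x)=\binom xr$. For $x<r$ we have $T_r(x)+s(m-x)\le s(m)<M/2$. For $r\le x<m$ we have $s(m-x)=0$ and $T_r(x)\le\binom{m-1}r<M/2$. Also $T_r(m)>f$. So $(0,1)$ is free.

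Now let $m=2r$ and $f=M/2$. By complementation, it suffices to verify Lemma~\ref{lem:pad}(i) for a pattern that reaches some $\lambda\ge1/2$.

For $r=4$ we have $f=35$. Take four parts, and let the edges be the sets meeting exactly three of them. This pattern reaches $9/16$. With at most two non-empty parts, the value is $0$ and $s(x_1)\le5$. Otherwise $s(x_1)\le3$, and the values are as follows.
\[
\begin{array}{c|cccccccccc}
\text{part sizes}&611&521&431&422&332&5111&4211&3311&3221&2222\\\hline
\text{value}&15&25&30&40&45&30&39&42&46&48
\end{array}
\]
None of them lies in $[32,35]$.

For $r\ge5$, take three parts, and let the edges be the sets meeting all three. Equal parts give limiting density at least $1-3(2/3)^r>1/2$. Let $y_1\ge y_2\ge y_3$ be part sizes with sum $2r$.
\begin{itemize}
\item If $y_3=0$, the value is $0$, and $s(y_1)\le r+1<f$.
\item If $y_3=1$, then $y_1\ge r$, and the value is at most $\binom{2r-1}{r-1}-\binom{y_1}{r-1}\le f-y_1<f-s(y_1)$.
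\item If $y_3\ge2$, a random $r$-set misses the part of size $y_i$ with probability less than $2^{-y_i}$. These probabilities sum to less than $1/2$ when $y_2\ge3$. They also do so when $y_2=2$, since then the part of size $y_1=2r-4>r$ cannot be missed. So the value exceeds $f$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $m\ge2r$, $k\in\{1,2\}$, $x\ge k-1$ and $T_k(x)<M/2$. Then $m-1-x\ge r$ and $T_k(x+1)-T_k(x)>2s(m)$.
\end{lemma}
\begin{proof}
If $x\ge m/2$, then the levels $0,1$ together contain no more sets than the levels $r-1,r$, so $T_k(x)\ge M/2$. Hence $x<m/2$, which gives $m-1-x\ge r$. Note that $m\ge8$ and $s(m)\le m-3$. For $k=1$ we have $\binom{m-x}r>M/2$, so
\[
d_x(0)=\frac r{m-x}\binom{m-x}r>\frac12\binom{m-1}{r-1}\ge\frac12\binom{m-1}3>2(m-3).
\]
For $k=2$ we have $d_x(1)\ge x\binom{m-1-x}2=\frac{m-1-x}2\cdot x(m-2-x)$. These two factors are at least $2$ and $m-3$, respectively. The first bound is strict if $x=1$, and the second is strict if $x\ge2$.
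\end{proof}

\begin{lemma}\label{lem:level}
Let $m\ge2r$, $k\in\{1,2\}$ and $T_k(v-1)<T_k(v)=f\le M/2$. Let $k<j\le\min\{v,r-1\}$ and $g(x)=T_k(x)-h_x(j)$. If $g(x)>f$ for all $v<x\le m$, then $\sigma_r(m,f)=0$.
\end{lemma}
\begin{proof}
The levels in $\{k,\dots,r\}\setminus\{j\}$ form a pattern that reaches $1$ and has the values $g(x)$. By Lemma~\ref{lem:gaps}, we have $m-v\ge r$, and $g(x)+s(m)\le T_k(v-1)+s(m)<f$ for $x<v$. Moreover, $f-g(v)=h_v(j)\ge m-v>s(m-v)$. So Lemma~\ref{lem:pad}(i) applies.
\end{proof}

Since $g=T_k-T_j+T_{j+1}$, equation~\eqref{eq:step} gives
\begin{equation}\label{eq:g}
g(x+1)-g(x)=d_x(k-1)-d_x(j-1)+d_x(j).
\end{equation}

\begin{lemma}\label{lem:hyp}
Let $m\ge\max\{4r,19\}$. If $1\le j\le r-1$ and $h_x(j)>0$, then $h_x(j)<h_x(j-1)+h_x(j+1)$. If $1\le j\le r-2$, then $d_x(j)\le d_x(j-1)+d_x(j+1)$.
\end{lemma}
\begin{proof}
Put $N=m-r+1$. The hypothesis gives $N\ge16$ and $N\ge\frac94(r+2)$. For the first claim, let $i=r-j$, $y=x-j$, $z=m-x-i$, $a=j/(i+1)$ and $b=i/(j+1)$. Then $y,z\ge0$ and $y+z=N-1$. By the Cauchy--Schwarz inequality,
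\[
\frac{h_x(j-1)+h_x(j+1)}{h_x(j)}=\frac{az}{y+1}+\frac{by}{z+1}=\frac{Na}{y+1}+\frac{Nb}{z+1}-a-b\ge\frac{2N\sqrt{ab}-a-b}{N+1}.
\]
So it suffices to show that $N(2\sqrt{ab}-1)>a+b+1$. Since $i+j\ge4$, we have $ab\ge3/8$ and hence $2\sqrt{ab}-1>2/9$. As $a+b\le r/2$, the inequality follows.

For the second claim, we may assume that $d_x(j)>0$. Repeat the argument with $(m-1,r-1)$ in place of $(m,r)$, which leaves $N$ unchanged. The only new case is $i+j=3$. There $ab=1/3$ and $a+b=4/3$, and $N\ge16$ suffices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}

\begin{proof}[Proof of part (a)]
Let $\sigma_r(m,f)>0$ and, without loss of generality, $f\le M/2$. Lemma~\ref{lem:small} gives $m\ge2r$. By Lemmas~\ref{lem:pad}(iii) and~\ref{lem:gaps}, we have $f=T_1(v)=T_2(y)$ for some $v,y\ge1$, which we choose minimal. If $m=2r$, then $f=T_1(1)=M/2$, contrary to Lemma~\ref{lem:small}. So $m>2r$. From $\frac12\le\binom{m-v}r/M\le(1-r/m)^v$ we get $m>3.4r$ if $v\ge2$, and $m>4.8r$ if $v\ge3$.

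We first show that $m\ge\max\{4r,19\}$. Put $u_x=\binom{m-1-x}{r-2}$ for $1\le x\le m-1$. This sequence decreases strictly while it is positive. We have $T_2(z)=\sum_{x<z}xu_x$ and $\sum_{x\ge z}u_x=\binom{m-z}{r-1}$, and therefore $T_1(v)=\sum_x\min\{x,v\}u_x$. Thus, for $z>v$,
\begin{equation}\label{eq:diff}
T_2(z)-f=\sum_{x=v+1}^{z-1}(x-v)u_x-v\,u_{z-1}\frac{m-z-r+2}{r-1}.
\end{equation}
If $v=1$, then \eqref{eq:diff} is negative at $z=3$, so $y\ge4$. Lemma~\ref{lem:gaps} gives $m-y\ge r$, so $u_{y-1}>0$. Setting $z=y$ yields
\begin{equation}\label{eq:y}
\binom{y-1}2<\frac{m-y-r+2}{r-1},
\end{equation}
and in particular $m\ge4r$. If $v=2$, then $m\ge3r+1$ and $u_3<2u_4$, so \eqref{eq:diff} is negative at $z=5$. Hence $y\ge6$ and
\[
0\ge T_2(6)-f>u_5\Bigl(6-2\,\frac{m-r-4}{r-1}\Bigr),
\]
which gives $m>4r+1$. So $m\ge4r$ for every $v$.

If $m<19$, then $r=4$, $16\le m\le18$ and $v\le2$. Thus $f\in\{455,560,680,819,1015,1240\}$. Each of these lies strictly between two of the consecutive values $330,495,715,1001,1365$ of $T_4$, contrary to Lemma~\ref{lem:pad}(iii). So $m\ge19$, and Lemma~\ref{lem:hyp} applies.

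\medskip\noindent\textbf{Case 1:} $v=1$. Let $g(x)=T_2(x)-h_x(3)$. By~\eqref{eq:g} and Lemma~\ref{lem:hyp}, $g$ is non-decreasing. Since $\binom{y-1}2\ge(y^2-1)/6$ for $y\ge4$, inequality~\eqref{eq:y} gives
\[
g(y+1)-f=y\binom{m-1-y}{r-3}\Bigl(\frac{m-y-r+2}{r-2}-\frac{y^2-1}6\Bigr)>0.
\]
This contradicts Lemma~\ref{lem:level}, applied with $y$ in place of $v$.

\medskip\noindent\textbf{Case 2:} $v=2$. Let $g(x)=T_1(x)-h_x(2)$. Again $g$ is non-decreasing. As $m\ge4r$, we have $g(3)-f=\binom{m-3}{r-1}-3\binom{m-3}{r-2}>0$. This contradicts Lemma~\ref{lem:level}.

\medskip\noindent\textbf{Case 3:} $v\ge3$. Let $j=\min\{v,r-1\}\ge3$ and $g(x)=T_1(x)-h_x(j)$. We claim that for each $v<x<m$, either $g(x+1)\ge g(x)$ or $g(x+1)>M/2$.

If $r(x+1)\le m+1$, then for all $0\le\ell\le r-2$,
\[
d_x(\ell+1)\le\frac{x(r-1)}{m-x-r+1}\,d_x(\ell)\le d_x(\ell),
\]
so \eqref{eq:g} is non-negative. Otherwise write $h=h_{x+1}$. Then $h(0)=0$ or $h(0)<h(1)$. By Lemma~\ref{lem:hyp}, either $g(x+1)=M$ or
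\[
M-g(x+1)=h(0)+h(j)<h(1)+h(j-1)+h(j+1)\le g(x+1).
\]
This proves the claim. If $g(v+1)>f$, the claim gives $g(x)>f$ for all $x>v$, contradicting Lemma~\ref{lem:level}. So $g(v+1)\le f$. With $b=m-v$, this says that
\begin{equation}\label{eq:fail}
\binom{b-1}{r-1}\le\binom{v+1}j\binom{b-1}{r-j}.
\end{equation}

Suppose $v\le r-1$. Then $b-1\ge m-r\ge3r$, so $\binom{b-1}{\ell+1}>2\binom{b-1}\ell$ for $0\le\ell\le r-2$. As $j=v$ and $2^{v-1}\ge v+1$, this contradicts~\eqref{eq:fail}.

Hence $v\ge r$ and $j=r-1$. Put $\rho=2^{1/r}-1$, so that $\rho<1/r$, and let $\gamma=((b)_r)^{1/r}$. By H\"older's inequality,
\[
2\ge M\Big/\binom br=\prod_{i=0}^{r-1}\Bigl(1+\frac v{b-i}\Bigr)\ge\Bigl(1+\frac v\gamma\Bigr)^r.
\]
So $v\le\rho\gamma$, and in particular $b\ge\gamma>r^2$. Since $r\ge4$, we have $(v+1)_{r-1}\le v^{r-1}$. Now \eqref{eq:fail} gives $\gamma^r\le b(b-1)(\rho\gamma)^{r-1}$. Therefore
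\[
\rho^{1-r}\le\frac{b(b-1)}\gamma\le\frac{b(b-1)}{b-r+1}\le b+r\le m.\qedhere
\]
\end{proof}

For part~(b) we use Fermat's Last Theorem~\cite{Wi} and the following theorem of Pila~\cite{P}: an irreducible curve of degree $d$ in affine $4$-space contains $O_{d,\varepsilon}(X^{1/d+\varepsilon})$ integer points whose coordinates have absolute value at most $X$.

\begin{proof}[Proof of part (b)]
Fix $r\ge3$. Let $m$ be large, $f\le M/2$ and $\sigma_r(m,f)>0$.

\medskip\noindent\textbf{Step 1: two equations.} If $T_1(x)<f$, then $d_x(0)>\frac12\binom{m-1}{r-1}>2m$, as in Lemma~\ref{lem:gaps}. By Lemma~\ref{lem:pad}(iii), $f$ is a value of $T_1$. So $f=M-\binom br$ for some $b$, and $f\ge\binom{m-1}{r-1}$. If $\binom xr<f<\binom{x+1}r$, then $x=\Omega(m^{1-1/r})$, and these two values differ by $\binom x{r-1}=\Omega(m^{4/3})$. The same lemma excludes this, so $f=\binom ar$ for some $a$.

The levels $1,\dots,r-1$ form a pattern that reaches $1-2^{1-r}\ge3/4$. Its values are $U(x)=M-\binom xr-\binom{m-x}r$ for $x\le m/2$. On this range $U$ is non-decreasing, and $U(\lfloor m/4\rfloor)\ge(9/16-o(1))M>f$. For $x\le m/4$, consecutive values differ by $\Omega(m^2)$. Since $1/2-2/9>1/4$, Lemma~\ref{lem:mono} applied to $M-f$ shows that $(3/4,1)$ is free for $(m,f)$. So $(0,3/4)$ is not free, and Lemma~\ref{lem:pad}(iii) gives $f=U(w)$ for some $w\le m/4$. We obtain integers with
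\begin{equation}\label{eq:surface}
(a)_r+(b)_r=(m)_r,\qquad(w)_r+(m-w)_r=(b)_r,
\end{equation}
where $r\le a\le b<m$ and $0\le w\le m/4$. Call such a quadruple $(a,b,w,m)$ a \emph{solution}.

\medskip\noindent\textbf{Step 2: a parametrization.} Divide \eqref{eq:surface} by $m^r$ to get polynomial equations in $\xi=a/m$, $\beta=b/m$, $\omega=w/m$ and $\eta=1/m$. At $\eta=0$ they read
\[
1-\xi^r=\beta^r=q(\omega),\qquad\text{where }q(\omega)=\omega^r+(1-\omega)^r.
\]
For each $\xi\in I=[0,0.55^{1/r}]$, exactly one pair $(\beta,\omega)\in[0,1]\times[0,1/4]$ satisfies them. At this pair the Jacobian with respect to $(\beta,\omega)$ is $\pm r\beta^{r-1}q'(\omega)\ne0$. By the implicit function theorem and compactness, $\beta$ and $\omega$ extend to analytic functions of $(\xi,\eta)$ on an open rectangle $R\supset I\times\{0\}$. Every solution with $m$ large has $\xi\in I$ and is within $o(1)$ of the pair above, so it lies on this branch. Let $Y\subset\mathbb C^4$ be the Zariski closure of
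\[
\{\eta^{-1}(\xi,\beta,\omega,1):(\xi,\eta)\in R,\ \eta>0\}.
\]
This is a surface on which \eqref{eq:surface} holds. It is irreducible because the parametrization is analytic on a connected set.

Consider the monomials $a^ib^jw^km^\ell$ of degree at most $D$ with $i,j<r$. Their number is $L=(r^2/2+o(1))D^2$ as $D\to\infty$. We claim that they are linearly independent on $Y$. Otherwise, multiply a relation of degree $d$ by $\eta^d$ and let $\eta\to0$. This gives a non-trivial relation over $\mathbb C(\omega)$ among the functions $(1-q)^{i/r}q^{j/r}$ with $0\le i,j<r$. However, $q$ and $1-q$ are coprime, all roots of $q$ are simple, and $0$ is a simple root of $1-q$. By Kummer theory, their $r$th roots generate an extension of $\mathbb C(\omega)$ of degree $r^2$. This proves the claim.

\medskip\noindent\textbf{Step 3: covering by curves.} Fix $\theta>1/4$ and cover $I$ by $O(X^\theta)$ intervals $[\xi_0,\xi_0+X^{-\theta}]$ with $\xi_0\in I$. Take any $L$ solutions with $X\le m\le2X$ whose ratios $\xi$ lie in one such interval. Let $\Delta$ be the determinant of the integer matrix whose rows list the $L$ monomials at these solutions.

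After each row is divided by its $m^D$, the entries are values of $L$ fixed analytic functions of $(\xi,\eta)$. Expand these functions about $(\xi_0,0)$, and expand the determinant by multilinearity in the columns. A term vanishes if it uses the same monomial $(\xi-\xi_0)^i\eta^j$ in two columns. Hence, uniformly in $\xi_0$,
\[
\Delta=O(X^{LD-K}),
\]
where $K$ is the sum of the $L$ smallest numbers $\theta i+j$, taken over pairs of integers $i,j\ge0$. There are $t^2/(2\theta)+O(t)$ pairs with $\theta i+j\le t$. So, as $D\to\infty$,
\[
K=\bigl(\tfrac23+o(1)\bigr)L\sqrt{2\theta L}=\bigl(\tfrac23r\sqrt\theta+o(1)\bigr)LD.
\]
Since $\frac23r\sqrt\theta>1$, we can fix $D$ with $K>LD$. Then $\Delta=0$ for large $X$. Thus a non-zero combination of the $L$ monomials vanishes at all solutions belonging to the interval. By Step~2 it does not vanish on $Y$. By B\'ezout's theorem, these solutions lie on $O(1)$ irreducible curves in $Y$, each of degree $O(1)$.

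\medskip\noindent\textbf{Step 4: counting.} By Pila's theorem, each of these curves of degree at least $2$ contains $O(X^{1/2+\varepsilon})$ solutions with $m\le2X$.

Suppose that a line in $Y$ contains two solutions with different $m$. Along the line, $a=a'm+a''$ and $b=b'm+b''$ with rational coefficients, and \eqref{eq:surface} gives $(a')^r+(b')^r=1$. By Fermat's Last Theorem, one of $a',b'$ is zero. The two cases are treated alike, so assume $a'=0$. Then $(m)_r-(b)_r$ is the positive constant $(a)_r$, and $b'=\pm1$. If $b'=-1$, then $r$ is even, and replacing $b$ by $r-1-b$ leaves $(b)_r$ unchanged. So we may assume that $b=m+c$. The coefficient of $m^{r-1}$ forces $c=0$, so the constant is $0$, a contradiction.

Hence each line contributes at most one value of $m$, and $|\mathcal M_r\cap[X,2X]|=O(X^{\theta+1/2+\varepsilon})$. Taking $\theta$ close to $1/4$ and summing over dyadic ranges completes the proof.
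\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{sec:max}

\begin{proof}
Assume that $\sigma_r(m,f)>0$ and $f\le M/2$. First let $r\ge4$. Applying Lemma~\ref{lem:mono} to $f$ and to $M-f$ gives two disjoint free intervals for $(m,f)$, so
\[
\sigma_r(m,f)\le1-\frac{(m)_r}{m^r}+\frac{2r!}{r^r}\le\frac1m\binom r2+\frac{2r!}{r^r}.
\]
We now use Theorem~\ref{thm:zero}(a). For $r=4$ it gives $m\ge148$, and $6/148<\frac12\cdot4!/4^4$. For $r\ge5$ it gives $\binom r2/m\le r^2(r-1)/(2r^r)\le r!/(2r^r)$. Hence $\sigma_r(m,f)\le\frac52r!/r^r\le15/64$.

Now let $r=3$. By \cite[Theorem~1.3]{ABCW} and the computer search reported after it, $(6,10)$ is the only non-trivial pair of positive forcing density with $m<200$. So $m\ge200$, and $m^3/6<1.02M$.

As in~\cite{W}, consider the complete $\ell$-partite $3$-graphs. For $\ell=3,4,5,6$ they reach $\lambda=\frac29,\frac38,\frac{12}{25},\frac59$, respectively. The triples meeting both parts of a bipartition reach $\lambda=\frac34$. In each of these five patterns, every $m$-set spans at most $\lambda m^3/6$ edges. Put $\alpha=f/M$. Passing to subgraphs shows that $(0,\lambda)$ is free if $\alpha\ge1.02\lambda$. Taking complements shows that $(1-\lambda,1)$ is free if $1-\alpha\ge1.02\lambda$. Therefore:
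\begin{itemize}
\item if $\alpha\le0.23$, then $(\frac14,1)$ is free;
\item if $0.23\le\alpha\le0.4$, then $(0,\frac29)$ and $(\frac49,1)$ are free;
\item if $0.4\le\alpha\le0.5$, then $(0,\frac38)$ and $(\frac{13}{25},1)$ are free.
\end{itemize}
In each case $\sigma_3(m,f)\le1/4$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have not determined $\sigma_3(6,10)$, nor improved its lower bound. With the flag algebra computation in~\cite{ABCW}, the known range is now
\[
0.45\le\sigma_3(6,10)<0.46465.
\]
We do not claim that our seed is optimal. The conjectured value already fails, by a very small margin, for the old seed: giving weight $5$ to each $a_i$ and weight $7$ to each $x_i$ in $H$ yields $\pi^*>0.26451$. Almost all of the gain in Theorem~\ref{thm:610} comes from the new seed.

The conjecture that $\mathcal M_3=\{6\}$ also remains open, and any proof must settle a Diophantine problem. Consider the six two-part patterns with level sets
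\[
\{3\},\quad\{1,3\},\quad\{2,3\},\quad\{1,2,3\},\quad\{2\},\quad\{1,2\},
\]
together with the complete tripartite pattern. If $f$ is a value of all seven, then $\sigma_3(m,f)>0$. To see this, let $t$ be large in terms of $m$, and let $G$ be a large $3$-graph of fixed density strictly between $0$ and $1/\binom t3$. By averaging, $G$ has an independent $t$-set. If $G$ also has a clique of size $t$, then Ramsey's theorem gives an induced copy of one of the first four patterns with parts of size $m$. Otherwise, take a large complete tripartite subgraph, which exists by a theorem of Erd\H{o}s~\cite{E}. Ramsey's theorem applied to its parts gives such a copy of one of the last three patterns. So the conjecture implies that these seven polynomials have no non-trivial common value for $m\ne6$.

For $r\ge4$, Theorem~\ref{thm:zero} leaves open whether $\mathcal M_r$ is empty.

\end{document}
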